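\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PS}{\mathcal{PS}}
\newcommand{\PSL}{\mathrm{PSL}(2,\mathbb{C})}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{C})}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\re}{Re}

\title{Wandering characters of nonorientable surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be the orientable twisted interval bundle over a closed nonorientable surface of genus at least four. We show that $\Out(\pi_1(M))$ acts conservatively on the complement of Lee's set of primitive-stable characters. That set therefore contains every domain of discontinuity, up to measure zero. We then show that every primitive-stable representation lifts to $\SL$, so one of the two components of the $\PSL$-character variety contains no domain of discontinuity. Every other topological type of representation into $\Isom(\H^3)$ does meet such a domain.
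\end{abstract}

\section{Introduction}

In this paper we determine, up to measure zero, where the mapping class group of a closed nonorientable surface of genus at least four acts discontinuously on its $\PSL$-character variety. Let $B$ be the closed nonorientable surface of genus $g\geq 3$, let $M$ be the orientable twisted $I$-bundle over $B$, and let
$$\pi=\pi_1(M)=\langle c_1,\dots,c_g\mid c_1^2\cdots c_g^2\rangle .$$
The mapping class group $\Out(\pi)$ of $B$ acts on $\X(M)=\mathrm{Hom}(\pi,\PSL)/\!\!/\PSL$. A \emph{domain of discontinuity} is a nonempty invariant open set on which this action is properly discontinuous.

A representation is \emph{primitive-stable} if an orbit map sends the axes of all simple closed curves on $B$ to uniform quasi-geodesics in $\H^3$. Adapting Minsky's work on free groups \cite{min}, Lee \cite{lee} proved that the primitive-stable characters form a domain of discontinuity $\PS(M)$ which is strictly larger than the convex cocompact locus. She asked whether $\PS(M)$ is maximal, and showed that no other discrete faithful character lies in a domain of discontinuity. Our first result answers her question up to measure zero, with no assumption of discreteness.

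For $g\geq4$ there is a natural invariant measure $\mu$ on $\X(M)$ in the Lebesgue class. A measurable set $W$ is \emph{wandering} if $\mu(\varphi W\cap W)>0$ for only finitely many $\varphi\in\Out(\pi)$. The action on an invariant set is \emph{conservative} if all its wandering subsets are null.

\begin{theorem}\label{hopf}
If $g\geq 4$, then $\Out(\pi)$ acts conservatively on $\X(M)-\PS(M)$. In particular, almost every point of any domain of discontinuity is primitive-stable, and every domain of discontinuity lies in the closure of $\PS(M)$.
\end{theorem}

For $g\geq4$ the variety $\X(M)$ has two components. The representations that lift to $\SL$, which include the discrete faithful ones, form a component $\X^+$. The others form a component $\X^-$.

\begin{theorem}\label{lift}
If $g\geq4$, then $\PS(M)\subset\X^+$. Hence $\Out(\pi)$ acts conservatively on $\X^-$, and $\X^-$ contains no domain of discontinuity.
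\end{theorem}

One might expect the same of any component without discrete faithful representations. In fact $\X^-$ is exceptional. A representation $\rho:\pi\to\Isom(\H^3)$ has Stiefel--Whitney classes $(w_1,w_2)\in H^1(B;\Z/2)\times\Z/2$, which we call its \emph{type}. There are $2^{g+1}$ types, and only the half with $w_2=w_1^2$ can contain discrete faithful representations. The component $\X^-$ corresponds to the type $(0,1)$.

\begin{theorem}\label{types}
Let $g\geq 3$. The characters of a given type meet a domain of discontinuity in the $\Isom(\H^3)$-character variety of $\pi$ if and only if $g=3$ or the type is different from $(0,1)$.
\end{theorem}

For closed orientable surfaces, Goldman conjectured that quasi-Fuchsian space is the largest domain of discontinuity (see \cite{can,cms}). Tan, Zhang and Zhang \cite{tzz} recently proved the related conjecture of Bowditch for the punctured torus. We do not settle Goldman's conjecture. Nor do we prove that the conservative actions above are ergodic. Domains larger than the convex cocompact locus have been constructed for other $3$-manifolds by Canary--Storm \cite{cs}, and for other target groups by Minsky--Wang \cite{mw} and Remfort-Aurat \cite{ra2}. Theorems \ref{hopf} and \ref{lift} go in the opposite direction and bound such domains from above.

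Several earlier ideas enter the proofs. The relation between proper discontinuity and properness of the energy function on Teichm\"uller space goes back to Goldman--Wentworth \cite{gw}. We count pants decompositions by unfolding an integral, as Mirzakhani does \cite{mir}, using the complexification of the volume form of Witten \cite{wit} and Norbury \cite{nor}. This form has a pole along each one-sided curve, which is why nonorientable moduli spaces have infinite volume \cite{nor,gen}. The pole makes the obvious count diverge, and this is the main difficulty in Theorem \ref{hopf}.

Theorem \ref{lift} rests on the theorem of Osserman, Gulliver and Alt that least area surfaces have no true branch points. Area minimization is applied to simple loops for discrete representations in \cite{dis}, and the relation between liftability and unbranched geometric structures is familiar from Gallo--Kapovich--Marden \cite{gkm}. The examples for Theorem \ref{types} start from hyperbolic cone surfaces, whose simple geodesics were studied by Tan--Wong--Zhang \cite{twz} and, from the point of view of stability, by Nair \cite{nai}.

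The paper is organized as follows. In Section \ref{measure} we describe $\mu$ and estimate it near its poles. In Section \ref{energy} we show that almost every wandering character has proper energy, and we deduce Theorem \ref{hopf}. In Section \ref{minimal} we prove Theorem \ref{lift}. In Section \ref{examples} we construct the domains needed for Theorem \ref{types}.

\section{Generic characters and the invariant measure}\label{measure}

The goal of this section is to bound the measure of the set of characters for which a given pants decomposition is short. We assume $g\geq4$ until Section \ref{examples}. A \emph{curve} is an isotopy class of simple closed curves on $B$ that bound neither a disk nor a M\"obius band. We write $l_\rho(\gamma)$ for the translation length of $\rho(\gamma)$. Recall that maximal cyclic subgroups of $\pi$ are malnormal.

We will use the following observation twice. Let $D(t)=\mathrm{diag}(t,t^{-1})$.

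\begin{lemma}\label{entries}
\textup{(a)} If $A\in\SL$ has a zero entry, then $\tr[D(t),AD(t)A^{-1}]=2$.

\textup{(b)} If $A_1,\dots,A_m\in\SL$ have no zero entries and $e_i=\pm1$, then
$$\tr\big(A_1D(t)^{e_1}\cdots A_mD(t)^{e_m}\big)$$
is a Laurent polynomial in which $t^m$ and $t^{-m}$ have nonzero coefficients.
\end{lemma}

\begin{proof}
In (a) the two matrices in the commutator share a fixed point. In (b) each of the two coefficients is a product of one entry from each $A_i$.
\end{proof}

\begin{definition}
A representation $\rho:\pi\to\PSL$ is \emph{generic} if $\tr^2\rho(w)\notin\mathbb{R}$ for every $w\neq1$.
\end{definition}

A generic representation is faithful and purely loxodromic. Noncommuting elements therefore have no common fixed point, and every nonabelian subgroup acts irreducibly. The image is nonelementary and preserves no circle. It follows that it preserves no real Lie subalgebra of $\mathfrak{sl}(2,\C)$ other than $0$ and the whole algebra.

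\begin{lemma}\label{generic}
The varieties $\X^+$ and $\X^-$ are irreducible of dimension $3g-6$, and almost every point of each is generic.
\end{lemma}

\begin{proof}
The variety $\X^\pm$ is the image of
$$R^\pm=\{(C_1,\dots,C_g)\in\SL^g \mid C_1^2\cdots C_g^2=\pm I\}.$$
We count points, as in \cite{ls}. By the Frobenius--Schur formula, the number of solutions of the same equation in $H=\mathrm{SL}(2,\mathbb{F}_q)$, with $q$ odd, is
$$|H|^{g-1}\sum_\chi \iota(\chi)^g\,\frac{\chi(\pm I)}{\chi(1)^{g-1}},\qquad \iota(\chi)\in\{0,1,-1\}.$$
There are $q+4$ irreducible characters, and the nontrivial ones have degree at least $(q-1)/2$. Since $g\geq4$, the count is $q^{3g-3}(1+O(1/q))$. By the Lang--Weil estimate, $R^\pm$ has dimension $3g-3$ and has one component of that dimension. It is cut out of $\SL^g$ by three equations, so it has no smaller components. Thus it is irreducible.

It now suffices to show that $\tr^2\rho(w)$ is nonconstant on $R^\pm$ for each $w\ne1$. Write $\pi=F_1*_{\langle d\rangle}F_2$, where $F_1=\langle c_1,c_2\rangle$, $F_2=\langle c_3,\dots,c_g\rangle$ and $d=c_1^2c_2^2$. Choose $\rho_i:F_i\to\SL$ lying on no proper subvariety defined over $\mathbb{Q}$. Every nontrivial element of $F_i$ then has transcendental trace. After applying a field automorphism of $\C$ to $\rho_2$ and conjugating, we may assume that $\rho_1(d)=\pm\rho_2(d)$ is diagonal. The pairs $(\rho_1,D(t)\rho_2D(t)^{-1})$ give points of $R^\pm$.

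If $w$ is conjugate into some $F_i$, its trace is transcendental at these points. It cannot be constant, because $R^\pm$ is defined over $\mathbb{Q}$. Otherwise $w$ is conjugate to an alternating product of elements of $F_1-\langle d\rangle$ and $F_2-\langle d\rangle$. These elements have no zero entries, by malnormality and Lemma \ref{entries}(a). By Lemma \ref{entries}(b), the trace of $w$ depends on $t$.
\end{proof}

At a nonelementary character, the groups $H^0$ and $H^2$ of $B$ with coefficients in $\mathrm{Ad}\,\rho$ vanish. So $\X(M)$ is smooth there, with tangent space $H^1$. The Reidemeister torsion of $\mathrm{Ad}\,\rho$ is a nowhere vanishing holomorphic volume form $\Omega$ on this locus, defined up to sign \cite{wit}. Torsion is invariant under homeomorphisms of $B$, so the measure
$$\mu=|\Omega\wedge\overline\Omega|$$
is $\Out(\pi)$-invariant. It gives positive measure to every nonempty open subset of $\X(M)$.

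Let $P$ be a pants decomposition of $B$, with two-sided curves $\alpha_1,\dots,\alpha_k$ and one-sided curves $\beta_1,\dots,\beta_n$. Cutting along $\beta_j$ produces one boundary circle, which represents $\beta_j^2$. We have $2k+n=3g-6$ and $n\leq g$. The \emph{parameters} $(\ell,t)$ of a generic character are defined by
$$\tr^2\rho(\alpha_i)=4\cosh^2(\ell_i/2),\qquad \tr^2\rho(\beta_j)=t_j^2,$$
with $\re\ell_i>0$ and $|\mathrm{Im}\,\ell_i|\leq\pi$. The signs of the $t_j$ will not matter.

The parameters determine the restriction of $\rho$ to each pair of pants up to conjugacy and two choices. Also $\rho(\beta_j^2)$ determines $\rho(\beta_j)$ up to two choices. What remains is the gluing along each $\alpha_i$. After a choice of origin, it is recorded by a twist $\tau_i\in\C/2\pi i\Z$. The Dehn twist about $\alpha_i$ changes $\tau_i$ by $\pm\ell_i$.

The next formula is the complex version of the one in \cite{wit,nor}. We include the computation because we need it on both components.

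\begin{lemma}\label{form}
Near every generic character, up to a nonzero constant depending only on $P$ and up to sign,
$$\Omega=\bigwedge_{i=1}^k (d\ell_i\wedge d\tau_i)\wedge\bigwedge_{j=1}^n\frac{dt_j}{t_j}.$$
\end{lemma}

\begin{proof}
Cut $B$ along the $\alpha_i$ and along the boundaries of M\"obius neighborhoods of the $\beta_j$. With coefficients in $\mathrm{Ad}\,\rho$, the Mayer--Vietoris sequence is
\begin{multline*}
0\to H^0(\text{pieces})\to H^0(\text{circles})\to H^1(B)\\
\to H^1(\text{pieces})\to H^1(\text{circles})\to0 .
\end{multline*}
Use complex lengths and twists as coordinates on the groups $H^1$, and unit generators of centralizers as bases of the groups $H^0$. All the maps then have constant matrices. By multiplicativity of torsion \cite{mil}, the density of $\Omega$ is a constant times the product of the densities of the pieces, divided by the product of the densities of the circles.

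The torsion of a pair of pants is a constant times $dx\wedge dy\wedge dz$, where $x,y,z$ are the boundary traces \cite{hp}. It contributes $\sinh(\ell/2)$ for each boundary component of complex length $\ell$. A circle, or a M\"obius band, whose core has complex length $\ell$ contributes $(e^\ell-1)(e^{-\ell}-1)=-4\sinh^2(\ell/2)$. The factors belonging to $\alpha_i$ therefore cancel. If $\beta_j$ has complex length $m$, its factors give
$$\frac{\sinh m\,\sinh^2(m/2)}{\sinh^2m}\,dm=\frac12\tanh(m/2)\,dm=\frac{dt_j}{t_j}.\qedhere$$
\end{proof}

Given a set $Z$ of parameters, let $A(P,Z)$ be the set of generic characters with parameters in $Z$ and with $0\leq\re\tau_i<\re\ell_i$ for all $i$. Every generic character with parameters in $Z$ is carried into $A(P,Z)$ by Dehn twists. Suppose that $Z$ lies in the box
$$Q_L=\{\re\ell_i\leq L,\ |t_j|\leq L\ \text{ for all } i,j\}.$$
Then Lemma \ref{form} gives
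\begin{equation}\label{bound}
\mu(A(P,Z))\leq C_L\int_Z\prod_j|t_j|^{-2},
\end{equation}
where the integral is with respect to Lebesgue measure.

This integral diverges for $Z=Q_L$ when $n\geq1$, so we will use smaller sets. Let $x_j$ and $y_j$ be the other two boundary classes of the pair of pants adjacent to $\beta_j$, and set
$$q_j=\tr^2\rho(x_j)-\tr^2\rho(y_j).$$
If $x_j$ and $y_j$ were the same $\alpha_i$, or if both were squares of one-sided curves, we would have $\chi(B)=-1$. Since $g\geq4$, we may therefore label them so that
\begin{equation}\label{qform}
q_j=2\cosh\ell_i-z
\end{equation}
for some $i$, where $z$ depends only on parameters other than $\ell_i$. For $0<\epsilon\leq1$ define
\begin{align*}
Z(L,\epsilon)&=\{(\ell,t)\in Q_L \mid |t_j|\geq\min(\epsilon,|q_j|/L)\text{ for all }j\},\\
Z'(L,\epsilon)&=\{(\ell,t)\in Z(L,\epsilon)\mid |q_j|\leq L\epsilon\text{ for some }j\}.
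\end{align*}

\begin{lemma}\label{estimate}
Let $s=1/(2g+2)$. The set $A(P,Z(L,\epsilon))$ has finite measure, and
$$\mu\big(A(P,Z'(L,\epsilon))\big)\leq C\epsilon^s,$$
where $C$ is independent of $\epsilon$.
\end{lemma}

\begin{proof}
Let $0\le e<1$. The integral of $|2\cosh\ell-z|^{-e}$ over a fixed bounded set of $\ell\in\C$ is bounded independently of $z$. This is clear for large $z$. For bounded $z=2\cosh\ell'$, it follows from the Cauchy--Schwarz inequality and the factorization
$$2\cosh\ell-2\cosh\ell'=4\sinh\tfrac{\ell+\ell'}2\,\sinh\tfrac{\ell-\ell'}2 .$$
If $e_1,\dots,e_n\geq0$ have sum $e$, then $\prod_j|q_j|^{-e_j}\leq1+\sum_j|q_j|^{-e}$. Using \eqref{qform} and integrating first in $\ell$ and then in $t$, we obtain
\begin{equation}\label{integrable}
\int_{Q_L}\prod_j|t_j|^{s-2}|q_j|^{-e_j}<\infty .
\end{equation}

The $q_j$ are bounded on $Q_L$. On $Z(L,\epsilon)$ we therefore have $\epsilon|q_j|\leq C|t_j|$ for all $j$, and so
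$$\prod_j|t_j|^{-2}\leq C\epsilon^{-ns}\prod_j|t_j|^{s-2}|q_j|^{-s}.$$
The first assertion follows from \eqref{bound} and \eqref{integrable}.

On the subset where $|q_{j_0}|\leq L\epsilon$, we may multiply the right side by $(L\epsilon/|q_{j_0}|)^{(n+1)s}\geq1$. The power of $\epsilon$ becomes $\epsilon^s$, and the exponents $e_j$ have sum $(2n+1)s<1$. Summing over $j_0$ gives the second assertion.
\end{proof}

\section{Wandering characters are primitive-stable}\label{energy}

In this section we prove Theorem \ref{hopf}. We divide the proof into Propositions \ref{proper} and \ref{stable}. The idea is to follow a path of bounded energy in Teichm\"uller space until a one-sided curve with very small trace first becomes short. At that moment the curve is crossed by another curve of bounded length. A trace identity then places the character in the small set of Lemma \ref{estimate}, which almost every wandering orbit avoids.

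Let $\mathcal{T}(B)$ be the Teichm\"uller space of $B$. Its points are marked conformal structures, which we identify with hyperbolic metrics $h$. Fix a generic $\rho$. An equivariant Lipschitz map $f:\tilde B\to\H^3$ has an area and an energy $E(f,h)=\frac12\int_B|df|^2$. The energy depends only on the conformal class of $h$. It satisfies $E(f,h)\geq\Area(f)$, with equality exactly when $f$ is weakly conformal. Set
$$E_\rho(h)=\inf_fE(f,h).$$

We need the following facts, which are applied on the orientation double cover of $B$.
\begin{itemize}
\item The infimum is attained by a unique equivariant harmonic map $f_h$ \cite{don,cor}. By uniqueness, the map obtained on the double cover is equivariant under all of $\pi$.
\item The map $f_h$ depends smoothly on $h$ \cite{el,sle}. In particular $E_\rho$ is continuous.
\item The pullback of the metric of $\H^3$ by $f_h$ is bounded above by a hyperbolic metric \cite{dt}. In particular $\Area(f_h)\leq2\pi|\chi(B)|$.
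\end{itemize}

\begin{lemma}\label{collar}
There is an increasing function $\kappa$, with $\kappa(x)\to0$ as $x\to0$, such that $l_\rho(\gamma)\leq\kappa(l_h(\gamma))\sqrt{E_\rho(h)}$ for every curve $\gamma$.
\end{lemma}

\begin{proof}
Either $\gamma$ or $\gamma^2$ lifts to a simple closed geodesic on the double cover. Its collar is conformally a cylinder of circumference $1$ and height $m$. Here $m$ is bounded below in terms of $l_h(\gamma)$ and tends to infinity as $l_h(\gamma)\to0$. Each circle of the cylinder has image of length at least $l_\rho(\gamma)$. The Cauchy--Schwarz inequality gives $m\,l_\rho(\gamma)^2\leq4E_\rho(h)$.
\end{proof}

\begin{lemma}\label{connected}
\textup{(a)} For every smooth equivariant map $f$, we have $\inf E_\rho\leq\Area(f)$.

\textup{(b)} If $a>2\pi|\chi(B)|$, then $\{E_\rho\leq a\}$ is path connected.
\end{lemma}

\begin{proof}
Given $f$, $h$ and $\eta>0$, let $h^\eta=f^*g_{\H^3}+\eta h$. Let $\lambda_1\leq\lambda_2$ be the eigenvalues of $f^*g_{\H^3}$ with respect to $h$. Then $E(f,h^\eta)$ is the integral, against the area form of $h$, of
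$$\frac12\Big(\lambda_1r+\frac{\lambda_2}{r}\Big),\qquad r=\sqrt{\frac{\lambda_2+\eta}{\lambda_1+\eta}} .$$
This quantity is at most $\sqrt{(\lambda_1+\eta)(\lambda_2+\eta)}$, so $E(f,h^\eta)\to\Area(f)$ as $\eta\to0$. This proves (a). It is also at most $\frac12(\lambda_1+\lambda_2)$, because $1\leq r$ and $\lambda_1r\leq\lambda_2$. Thus $E(f,h^\eta)\leq E(f,h)$ for all $\eta$.

For (b), let $h_0$ and $h_1$ lie in $\{E_\rho\le a\}$, and join them by any smooth path $h_u$. Form $h_u^\eta$ using the harmonic map for $h_u$. By the area bound, there is $\eta_0>0$ such that $E_\rho(h_u^{\eta_0})\leq a$ for all $u$. For $u=0$ and $u=1$, letting $\eta$ run from $\eta_0$ to $\infty$ joins the conformal class of $h_u^{\eta_0}$ to $h_u$ within $\{E_\rho\leq a\}$.
\end{proof}

\begin{proposition}\label{proper}
If $W\subset\X(M)$ is wandering, then $E_\rho:\mathcal{T}(B)\to\mathbb{R}$ is proper for almost every $[\rho]\in W$.
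\end{proposition}

\begin{proof}
The translates of $W$ cover almost every point at most $N$ times, for some $N$. So for every measurable set $A$,
$$\int_W\#\{\varphi\in\Out(\pi)\mid\varphi[\rho]\in A\}\,d\mu\leq N\mu(A).$$
Choose one model $P^*$ for each of the finitely many topological types of pants decomposition. By Lemma \ref{estimate} and the Borel--Cantelli lemma, almost every $[\rho]\in W$ is generic and has the following properties, for every model $P^*$ and every integer $L\ge1$.
\begin{enumerate}
\item[(i)] For every $m\geq 0$, only finitely many $\varphi$ satisfy $\varphi[\rho]\in A(P^*,Z(L,2^{-m}))$.
\item[(ii)] For all large $m$, the orbit of $[\rho]$ misses $A(P^*,Z'(L,2^{-m}))$.
\end{enumerate}
Fix such a $\rho$, a metric $h_0$, and a number $a>\max(2\pi|\chi(B)|,E_\rho(h_0))$. We will show that $K=\{E_\rho\leq a\}$ is compact.

\medskip
\emph{Step 1: the parameters of short pants decompositions.} By Bers' theorem there is $L_0=L_0(g)$ such that every hyperbolic metric on $B$ has a pants decomposition with all lengths at most $L_0$. It can be chosen to contain any given curve of length at most $1$. (The inductive proof in \cite[Chapter 5]{bus} applies equally to nonorientable surfaces.) We call such a decomposition \emph{short}.

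We claim that there is an integer $L$ with the following property. If $h\in K$ and $P$ is short for $h$, then the parameters of $\rho$ lie in $Q_L$, and
\begin{equation}\label{dual}
|q_j|\leq L|t_j|\quad\text{whenever}\quad l_h(\beta_j)\geq1 .
\end{equation}

The bound on the parameters follows from Lemma \ref{collar}. For \eqref{dual}, note that $\beta_j$ and the adjacent pair of pants form a two-holed projective plane with boundary classes $x_j$ and $y_j$. This surface contains a second one-sided curve $\beta_j'$, which crosses $\beta_j$ once. Its boundary classes are $\beta_j\beta_j'$ and $\beta_j(\beta_j')^{-1}$. For lifts $U,V\in\SL$ of $\rho(\beta_j)$ and $\rho(\beta_j')$, we have
$$\tr U\,\tr V=\tr(UV)+\tr(UV^{-1}).$$
The same identity for the holonomy of $h$ reads (see \cite{nor})
$$2\sinh\frac{l_h(\beta_j)}2\,\sinh\frac{l_h(\beta_j')}2=\cosh\frac{l_h(x_j)}2+\cosh\frac{l_h(y_j)}2 .$$
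If $l_h(\beta_j)\geq1$, this bounds $l_h(\beta_j')$ in terms of $L_0$. Lemma \ref{collar} then bounds $|\tr V|$. Since
$$|q_j|=|t_j|\,|\tr V|\,\big|\tr(UV)-\tr(UV^{-1})\big|,$$
the claim follows.

\medskip
\emph{Step 2: one-sided curves with small trace.} Choose $\epsilon=2^{-m}$ so small that (ii) holds for this $L$ and every model. Call a one-sided curve $\beta$ \emph{small} if $|\tr\rho(\beta)|\leq\epsilon$. No trace vanishes, and only finitely many curves have $h_0$-length at most $1$. So we may also assume that every small curve has $h_0$-length greater than $1$.

We claim that every small curve has length greater than $1$ throughout $K$. Suppose not. By Lemma \ref{connected} there is a path in $K$ from $h_0$ to a metric where this fails. Only finitely many curves attain length at most $1$ along the path. Hence there is a first point $h$ at which some small curve $\beta$ has length $1$. At $h$, every small curve has length at least $1$.

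Let $P$ be a short pants decomposition for $h$ that contains $\beta$. Each $\beta_j\in P$ is either not small or satisfies the inequality in \eqref{dual}. So the parameters of $\rho$ lie in $Z(L,\epsilon)$. For the index with $\beta_j=\beta$ we get $|q_j|\leq L\epsilon$, so they lie in $Z'(L,\epsilon)$. Move $P$ to its model and apply Dehn twists. The orbit of $[\rho]$ then meets $A(P^*,Z'(L,\epsilon))$, contradicting (ii).

\medskip
\emph{Step 3: compactness.} Let $P$ be short for some $h\in K$. By Step 2 and \eqref{dual}, the parameters of $\rho$ with respect to $P$ lie in $Z(L,\epsilon)$. So some $\varphi$ carries $P$ to a model $P^*$ and carries $[\rho]$ into $A(P^*,Z(L,\epsilon))$. By (i), only finitely many $P$ occur.

Now take any sequence $h_m$ in $K$. After passing to a subsequence, a single decomposition $P$ is short for every $h_m$. Its curves have loxodromic images, so their $h_m$-lengths are bounded below by Lemma \ref{collar}. In Fenchel--Nielsen coordinates we can therefore write $h_m=T_m(h_m')$, where the $h_m'$ stay in a compact set and $T_m$ is a product of powers of Dehn twists about the $\alpha_i$.

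For each $i$, choose a curve $\delta_i$ that crosses $\alpha_i$ essentially, once or twice, and misses the other curves of $P$. The $h_m$-length of $T_m(\delta_i)$ is bounded. By Lemma \ref{collar}, so is its trace under $\rho$. Diagonalize $\rho(\alpha_i)$, and let $p$ be the power of the twist about $\alpha_i$ in $T_m$. The trace has the form in Lemma \ref{entries}(b), with $t=e^{p\ell_i/2}$ and with the $A$'s representing fixed elements of $\pi-\langle\alpha_i\rangle$. These matrices have no zero entries, by Lemma \ref{entries}(a) and genericity. Hence $p$ is bounded.

So there are only finitely many $T_m$, and $h_m$ has a convergent subsequence.
\end{proof}

\begin{proposition}\label{stable}
If $\rho$ is generic and $E_\rho$ is proper, then $\rho$ is primitive-stable.
\end{proposition}

\begin{proof}
The boundary of a M\"obius band has the same axis as its core, so it suffices to consider curves in our sense. Extend a curve $\gamma$ to a pants decomposition, and cut each pair of pants into two spiralling ideal triangles. The closed leaves have loxodromic holonomy. The three vertices of each triangle correspond to distinct points of $\partial\H^3$, since $\rho$ is generic.

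Thurston's spinning construction (\cite[Chapter 8]{thu}; see also \cite{bon}), which does not require discreteness, therefore applies. It gives a hyperbolic metric $h_\gamma$ on $B$ and an equivariant $1$-Lipschitz map $f_\gamma:(\tilde B,h_\gamma)\to\H^3$ that takes each geodesic lift of $\gamma$ isometrically to a geodesic.

We have $E_\rho(h_\gamma)\leq2\pi|\chi(B)|$, so all the $h_\gamma$ lie in one compact subset of $\mathcal{T}(B)$. We may thus represent them by metrics that are uniformly bi-Lipschitz to a fixed metric $h_0$. The maps $f_\gamma$ are then uniformly Lipschitz for $h_0$.

Fix $x\in\tilde B$. Each generator of $\pi$ moves $f_\gamma(x)$ a bounded distance. As $\rho$ is nonelementary, the points $f_\gamma(x)$ lie in a compact subset of $\H^3$. So every $f_\gamma$ is within a uniform distance of a fixed orbit map. The $h_\gamma$-axis of $\gamma$ is a uniform quasi-geodesic for $h_0$, and $f_\gamma$ maps it isometrically to a geodesic. By the Morse lemma, the orbit map sends the axes of $\gamma$ to quasi-geodesics with constants independent of $\gamma$.
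\end{proof}

\begin{proof}[Proof of Theorem \ref{hopf}]
By Propositions \ref{proper} and \ref{stable}, almost every point of a wandering set is primitive-stable. So wandering subsets of $\X(M)-\PS(M)$ are null. A domain of discontinuity is a countable union of wandering open sets, so almost all its points are primitive-stable. These points are dense in the domain because $\mu$ has full support.
\end{proof}

\section{Primitive-stable representations lift}\label{minimal}

In this section we prove Theorem \ref{lift}. We first recall that an equivariant immersion forces a representation to lift. We then obtain such an immersion by minimizing energy.

Let $\rho:\pi\to\Isom(\H^3)$ be any representation, and let $f:\tilde B\to\H^3$ be equivariant. The bundle $f^*T\H^3$ descends to a rank three bundle $V_\rho$ on $B$, whose isomorphism class does not depend on $f$. By definition $w_i(\rho)=w_i(V_\rho)$. When $\rho$ preserves orientation, $w_2(\rho)$ is the obstruction to lifting $\rho$ to $\SL$.

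\begin{lemma}\label{wu}
If $\rho$ admits an equivariant immersion, then $w_2(\rho)=w_1(\rho)^2$.
\end{lemma}

\begin{proof}
We have $V_\rho=TB\oplus\nu$, where $w_1(\nu)=w_1(\rho)+w_1(B)$. On a closed surface, $w_2(B)=w_1(B)^2$ and $w_1(B)u=u^2$ for all $u\in H^1(B;\Z/2)$. Hence
$$w_2(\rho)=w_2(B)+w_1(B)\big(w_1(\rho)+w_1(B)\big)=w_1(\rho)^2.\qedhere$$
\end{proof}

We will use the following regularity theorem \cite{oss,gul,alt}.

\begin{theorem}[Osserman, Gulliver, Alt]\label{oga}
Let $f$ be a nonconstant weakly conformal harmonic map from a disk to $\H^3$ which has least area among maps of the disk with the same boundary values. Then $f$ has no true interior branch points. That is, near each interior point, $f$ is the composition of a map $z\mapsto z^k$, $k\geq1$, with a minimal embedding.
\end{theorem}

Points with $k>1$ are called false branch points. We exclude them by passing to a quotient surface, in the spirit of Gulliver--Osserman--Royden \cite{gor}. Some care is needed because $\rho$ may be indiscrete.

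\begin{proposition}\label{immersion}
If $\rho$ is generic and $E_\rho$ attains its minimum, then $\rho$ admits an equivariant least area immersion.
\end{proposition}

\begin{proof}
Let $h$ be a minimum of $E_\rho$, and let $f=f_h$. For every smooth equivariant $f'$, Lemma \ref{connected}(a) gives
$$\Area(f)\leq E(f,h)\leq\Area(f').$$
So $f$ has least area. Taking $f'=f$ shows that $f$ is weakly conformal. It is nonconstant because $\rho$ is nonelementary. A modification of $f$ on a small disk extends equivariantly, so Theorem \ref{oga} applies near every point.

Let $\mathcal{G}$ be the space of pairs $(p,\Sigma)$, where $p\in\H^3$ and $\Sigma$ is the germ at $p$ of an embedded minimal surface. Use the minimal surfaces themselves as charts. Minimal surfaces are real analytic, so $\mathcal{G}$ is Hausdorff. The map $\iota(p,\Sigma)=p$ is an immersion, and $\PSL$ acts on $\mathcal{G}$ by isometries of the induced metric.

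By Theorem \ref{oga}, we have $f=\iota\circ F$ for an equivariant map $F:\tilde B\to\mathcal{G}$ which is locally of the form $z\mapsto z^k$. Its image $Y$ is a connected, $\pi$-invariant Riemannian surface. An element of $\PSL$ that fixes a piece of a surface pointwise is trivial, so $\pi$ acts faithfully on $Y$.

We claim that $\pi$ is discrete in the Lie group $\Isom(Y)$. Let $H$ be its closure. Suppose that $\gamma_m\in\pi$ converges to $\sigma\in H$. The isometries $\rho(\gamma_m)$ move a point of $\H^3$ a bounded distance, so a subsequence converges to some $\bar\sigma\in\PSL$ with $\iota\circ\sigma=\bar\sigma\circ\iota$. This equation determines $\bar\sigma$. The map $\sigma\mapsto\bar\sigma$ is a continuous homomorphism, and it is injective because points of $Y$ are germs.

The Lie algebra of $H$ thus embeds in $\mathfrak{sl}(2,\C)$ as a real subalgebra invariant under $\rho(\pi)$. Its dimension is at most $\dim\Isom(Y)\leq3$. Since $\rho$ is generic, it is zero. This proves the claim.

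So $\pi$ acts properly discontinuously on $Y$. It acts freely because it is torsion free. The map $F$ descends to a branched covering $B\to B'=Y/\pi$ of closed surfaces. The group $\pi_1(B')$ surjects onto $\pi$, and comparing first homology with $\Z/2$ coefficients gives $\chi(B')\leq\chi(B)<0$. If the covering has degree $d$ and total branching $b$, then
$$\chi(B)=d\,\chi(B')-b.$$
This forces $d=1$ and $b=0$. Hence $f$ is an immersion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
Suppose that $\X^-$ contains a wandering set of positive measure. By Proposition \ref{proper}, it contains a generic $\rho$ with proper energy. By Proposition \ref{immersion} and Lemma \ref{wu}, we have $w_2(\rho)=0$, a contradiction. So the action on $\X^-$ is conservative, and $\X^-$ contains no domain of discontinuity. Since $\PS(M)$ is a domain of discontinuity \cite{lee}, it misses $\X^-$.
\end{proof}

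\section{Domains of discontinuity in the remaining types}\label{examples}

In this section we prove Theorem \ref{types}, and we allow $g\geq3$. The examples use the fact that there is no Dehn twist about a one-sided curve, so such a curve can be elliptic inside a domain of discontinuity.

Fix a hyperbolic metric $h_0$ on $B$, and let $\mathcal{C}$ be the set of two-sided curves.

\begin{definition}
A nonelementary representation $\rho:\pi\to\Isom(\H^3)$ is \emph{$\mathcal{C}$-stable} if an equivariant Lipschitz map $\tilde B\to\H^3$ sends the geodesic lifts of all curves in $\mathcal{C}$ to uniform quasi-geodesics.
\end{definition}

\begin{lemma}\label{domain}
The $\mathcal{C}$-stable characters form an invariant open set on which $\Out(\pi)$ acts properly discontinuously.
\end{lemma}

\begin{proof}
This is the argument of \cite{min,lee}; see \cite{ra1} for a general version. The set is invariant because $\mathcal{C}$ is invariant. Being a quasi-geodesic in $\H^3$ can be checked on segments of a fixed length, and these involve only finitely many elements of $\pi$. So the set is open, and the constants are locally uniform.

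On a compact subset $K$ we therefore have $C^{-1}l_{h_0}(\gamma)\leq l_\rho(\gamma)\leq C\,l_{h_0}(\gamma)$ for all $\gamma\in\mathcal{C}$. If $\varphi K$ meets $K$, then $l_{h_0}(\varphi\gamma)\leq C^2l_{h_0}(\gamma)$. For each $\gamma\in\mathcal{C}$ this leaves finitely many possibilities for $\varphi\gamma$.

Write $B$ as an orientable surface of positive genus with one or two M\"obius bands attached. Choose finitely many nonperipheral curves that fill the orientable part. They lie in $\mathcal{C}$, and their complementary regions in $B$ are disks and M\"obius bands. These regions have trivial mapping class groups relative to the boundary, so the family has finite stabilizer. Hence only finitely many $\varphi$ occur.
\end{proof}

\begin{proposition}\label{cone}
Every type $(u,v)$ with $u\neq0$ contains a $\mathcal{C}$-stable representation.
\end{proposition}

\begin{proof}
After a cyclic relabeling of the generators, we may assume that $u(c_g)=1$. Write $B=F\cup N$, where $N$ is a M\"obius band with core $c_g$ and $\pi_1(F)=\langle c_1,\dots,c_{g-1}\rangle$. The common boundary represents $d=c_1^2\cdots c_{g-1}^2=c_g^{-2}$.

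Let $O$ be a closed nonorientable hyperbolic orbifold of genus $g-1$ with one cone point $p$ of order $m\geq3$. We use the following facts about cone angles less than $\pi$ (\cite{twz,dp}, applied to the orientation cover).
\begin{itemize}
\item Essential nonperipheral simple closed curves in $O-p$, and essential simple arcs from $p$ to $p$, have simple geodesic representatives. Disjoint ones have disjoint or equal representatives.
\item The point $p$ has an embedded cone neighborhood whose radius tends to infinity with $m$.
\item There is a smaller cone neighborhood $D$ which these geodesics enter only along radii, since a geodesic that narrowly misses $p$ crosses itself.
\end{itemize}
We identify $F$ with $O-D$.

The group $\pi_1(F)$ acts on a plane $\Pi\subset\H^3$ by the holonomy of $O$. Each isometry of $\Pi$ has two extensions to $\H^3$, exactly one of which preserves orientation. Extend $c_1,\dots,c_{g-1}$ as prescribed by $u$. Then $\rho(d)$ is a rotation about a geodesic $\Lambda$ perpendicular to $\Pi$. Choose a point $o\in\Lambda$ at distance $R$ from $\Pi$. Let $\rho(c_g)$ be a rotary reflection with center $o$ and axis $\Lambda$ whose square is $\rho(d)^{-1}$. This defines a representation with $w_1(\rho)=u$.

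There are two choices for $\rho(c_g)$, which differ by the half-turn $r$ about $\Lambda$. The class $w_2(\rho)$ is the sign $\tilde c_1^{\,2}\cdots\tilde c_g^{\,2}$, where the $\tilde c_i$ are lifts to the $\mathrm{Pin}^+$ double cover of $\Isom(\H^3)$. Rotations about $\Lambda$ form a connected group commuting with $\rho(c_g)$, so a lift $\tilde r$ commutes with $\tilde c_g$. Also $\tilde r^2=-1$. The two choices therefore give the two values of $w_2$, and we take the one with $w_2(\rho)=v$.

We claim that $\rho$ is $\mathcal{C}$-stable when $m$ and $R$ are large. Let $f:\tilde B\to\H^3$ be an equivariant Lipschitz map which is the developing map of $O-D$ on each lift of $F$. Let $\gamma\in\mathcal{C}$. If $\gamma$ misses $N$, it is represented by a closed geodesic in $O-D$, and $f$ sends its lifts to geodesics.

Otherwise $\gamma$ alternates between essential arcs in $F$ and essential arcs in $N$. We may isotope $\gamma$, keeping it simple, so that its arcs in $F$ are arbitrarily close to truncated geodesic arcs from $p$ to $p$.

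Each arc in $N$ is homotopic, relative to its endpoints, to an arc of uniformly bounded length. To see this, write $\tilde N=\mathbb{R}\times[-1,1]$, with deck transformation $(x,y)\mapsto(x+1,-y)$. A lift of the arc joins some $(x,1)$ to some $(x',-1)$ and is disjoint from its translate. This forces $|x-x'|<1$.

So $\gamma$ is homotopic to a loop $\gamma'$ made of truncated geodesic arcs and arcs of bounded length that cross $N$. Crossing $N$ passes from one translate of $\Pi$ to another. These two planes are perpendicular to the same translate of $\Lambda$, at points $2R$ apart.

The image under $f$ of a lift of $\gamma'$ therefore follows a broken geodesic, at bounded distance and with comparable speed. This broken geodesic alternates between lifts of geodesic arcs from $p$ to $p$ and segments of length $2R$, and consecutive segments meet at right angles. For large $m$ and $R$ all its segments are long, so it is a uniform quasi-geodesic.

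Thus $f$ sends lifts of $\gamma'$ to uniform quasi-geodesics. Since $f$ is Lipschitz, these lifts are uniform quasi-geodesics in $\tilde B$. They stay uniformly close to the geodesic lifts of $\gamma$, and the claim follows.
\end{proof}

\begin{proposition}\label{three}
If $g=3$, then both types with $w_1=0$ contain $\mathcal{C}$-stable representations.
\end{proposition}

\begin{proof}
Write $B$ as the union of a one-holed torus $T$ and a M\"obius band with core $c$, so that $\pi=\langle a,b,c\mid[a,b]c^2\rangle$. The curve $c$ is preserved by every mapping class \cite{gm}. Every curve in $\mathcal{C}$ is nonseparating, with complement a two-holed projective plane. So each is the image of $a$ under a mapping class, and lies in $T$.

It follows that $\rho$ is $\mathcal{C}$-stable whenever its restriction to $\langle a,b\rangle$ is Schottky. Such a restriction has two extensions to $\pi$ in $\PSL$, given by the two square roots of $\rho([a,b])^{-1}$. These differ by a commuting half-turn, so they give both values of $w_2$.
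\end{proof}

\begin{proof}[Proof of Theorem \ref{types}]
Suppose that $g\geq4$. A domain of discontinuity meeting the type $(0,1)$ would pull back to one in $\X^-$, contradicting Theorem \ref{lift}.

Conversely, for every $g\ge3$ the type $(0,0)$ contains the convex cocompact representations of $\pi_1(M)$, which are $\mathcal{C}$-stable. All the remaining cases are covered by Propositions \ref{cone} and \ref{three}. Lemma \ref{domain} completes the proof.
\end{proof}

\begin{remark}
The quotient of $\H^3$ by a discrete faithful representation of $\pi$ has a compact core which is an $I$-bundle over $B$ \cite[Theorem 10.6]{hem}. Lemma \ref{wu} then gives $w_2=w_1^2$. So Proposition \ref{cone} produces domains of discontinuity in $2^g-1$ types that contain no discrete faithful representation.

Moreover, the fixed point of the rotary reflection $\rho(c_g)$ persists under perturbation. These domains therefore contain open sets with no primitive-stable point, and the analogue of Theorem \ref{hopf} fails in every type with $w_1\neq0$.
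\end{remark}

\end{document}
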